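# Kempe equivalence with fewer colours than the maximum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is an absolute constant ε > 0 such that all k-colourings of a graph with maximum degree Δ and clique number ω are Kempe equivalent whenever k ≥ εω + (1−ε)(Δ+1). We also prove that, when Δ−k is bounded and Δ is large, two k-colourings are Kempe equivalent if and only if they are Kempe equivalent on every closed neighbourhood. Consequently, for large Δ, all (Δ−1)-colourings are Kempe equivalent, and the only obstruction for Δ−2 colours is the join of a clique with the triangular prism.

## 1. Introduction

All colourings are proper. A *Kempe chain* is a component of the subgraph induced by two colours, and a *Kempe change* exchanges the two colours on a chain. Two k-colourings are *equivalent* if they are joined by a sequence of Kempe changes. A graph is *k-recolourable* if any two of its k-colourings are equivalent.

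### Previous results

Las Vergnas and Meyniel [11] proved that (k−1)-degenerate graphs are k-recolourable. Feghali, Johnson and Paulusma [9] proved that the triangular prism is the only connected cubic graph with inequivalent 3-colourings. Bonamy, Bousquet, Feghali and Johnson [2] settled the remaining cases of a conjecture of Mohar [12]: graphs of maximum degree Δ ≥ 4 are Δ-recolourable. This has since been extended to list colourings [5, 6, 16] and made quantitative [3]. None of these results covers Δ-regular graphs with fewer than Δ colours.

Bonamy, Kaiser and Legrand-Duchesne asked for the largest ε such that every graph is k-recolourable for all k ≥ εω + (1−ε)(Δ+1); see [7]. A construction in [4] shows that ε ≤ 1/3. De Meyer, Legrand-Duchesne, León, Planken and Tamitegama [7] treat odd-hole-free graphs and conjecture that ε = 1/3 in general. They state as open whether any positive ε works.

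### New results

**Theorem 1.** There is an absolute constant ε > 0 such that every graph with maximum degree Δ and clique number ω is k-recolourable for all k ≥ εω + (1−ε)(Δ+1).

**Theorem 2.** For every c there is Δ₀ with the following property. Let Δ ≥ Δ₀ and k ≥ Δ+1−c, and let G have maximum degree at most Δ. Then two k-colourings of G are equivalent if and only if their restrictions to G[N[v]] are equivalent for every vertex v.

**Corollary 3.** Let G have maximum degree at most Δ, where Δ is sufficiently large.

1. G is (Δ−1)-recolourable.
2. If G is (Δ−2)-colourable, then it is (Δ−2)-recolourable if and only if no induced subgraph is the join of K_{Δ−5} and the triangular prism.
3. If Δ ≥ Δ₀(c), then G is k-recolourable for all k ≥ max{Δ+1−c, (Δ+1+ω)/2}.

Theorem 1 and Corollary 3(1) are the Kempe analogues of Reed's colouring theorems in [14] and [15]. Theorem 2 is an analogue of the locality results for colourability in [8, 13]. By Corollary 3(2), the bound Δ−1 is best possible.

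Our ε is very small, and we do not reach the conjectured value 1/3. The improvements concern large degree; for cubic graphs the theorem of [9] is already exact.

### Method

Given colourings α and β, we construct random partial colourings φ_α, φ₀ and φ_β. Apart from a condition on large cliques, all extensions of any one of them are equivalent. Kempe changes on single edges turn α and β into extensions of φ_α and φ_β, and φ₀ is compatible with both.

The main difficulty is that α may admit no small Kempe change near a given vertex. Lemma 8 overcomes this by an averaging argument that produces an elimination order.

The sparse–dense dichotomy, the use of disjoint non-edges in near-cliques, and random partial colouring follow Reed [14] and Molloy and Reed [13]. Identifying vertices follows [9]. Lifting Kempe changes through a reducible subgraph follows [6, 11].

## 2. Partial colourings and peeling

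Unless stated otherwise, colourings use the colours 1,…,k. Given a partial colouring φ of a graph J, call the coloured vertices *pinned* and the others *free*. Two extensions of φ are *φ-equivalent* if they are joined by Kempe changes on chains containing no pinned vertex. We use three standard facts.

- **(F1)** Renaming colours gives an equivalent colouring. Restrictions of equivalent colourings to a subgraph are equivalent.
- **(F2)** Suppose J′ is obtained by identifying each of some disjoint independent sets of free vertices to one vertex. Then φ-equivalent colourings of J′ give φ-equivalent colourings of J.
- **(F3)** Let H be the join of a clique K and a graph A. Two colourings of H are equivalent if and only if the (k−|K|)-colourings that they induce on A, after renaming, are equivalent.

Facts (F1) and (F2) hold because a union of chains in the same two colours can be swapped one chain at a time. For (F3), a change involving a colour used on K merely renames colours, and any other change is a change in A.

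For a free vertex v, let d_φ(v) be the number of its free neighbours plus the number of distinct colours on its pinned neighbours. Pinning or deleting other vertices does not increase this number. A set X of free vertices is *peelable* if its vertices can be deleted one at a time so that each has d_φ < k when deleted. The following is the argument of [11], in the presence of pinned vertices.

**Lemma 4.** Let X be peelable. Every extension of φ to J−X extends to J. Two extensions to J with φ-equivalent restrictions to J−X are φ-equivalent.

*Proof.* It suffices to treat X = {v}. The first assertion is clear.

Take an extension to J, and let S be an {a,b}-chain of its restriction to J−v containing no pinned vertex. If S is a chain of J, swap it. Otherwise we may assume that v has colour a and has a neighbour of colour b in S. If this is its only neighbour of colour b, swap S∪{v}. If not, at most d_φ(v)−1 ≤ k−2 colours occur on N(v). Recolour v with a colour other than a and b, and then swap S.

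Thus every change in J−v can be imitated in J. At the end, recolour v if necessary. ∎

In particular, if the set of all free vertices is peelable, then φ has an extension, and all its extensions are φ-equivalent.

## 3. Two reducible configurations

In Sections 3–7, graphs have maximum degree at most Δ, where Δ is sufficiently large, and **k = Δ+1−c** with c ≥ 1. A vertex is not counted among its own non-neighbours.

**Lemma 5.** Let c ≤ Δ/10⁴. Suppose that X ⊆ V(G) has at most Δ+1 vertices, induces a graph of minimum degree at least 0.99Δ, and contains 50c disjoint non-adjacent pairs. Then two colourings of G with equivalent restrictions to G−X are equivalent.

*Proof.* Each vertex of X has at most 0.01Δ neighbours outside X and at most 0.01Δ non-neighbours in X. An *item* of a partial colouring φ is either

- two pinned vertices of X with the same colour, or
- one pinned vertex u ∈ X such that at least Δ/2 vertices of X have a pinned neighbour of colour φ(u) outside X.

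An item of the first kind *serves* the common neighbours of its two vertices in X. An item of the second kind serves those neighbours of u in X that have a pinned neighbour of colour φ(u) outside X. Each item serves at least 0.49Δ vertices.

*Claim. If φ pins at most 40c vertices of X and has 10c disjoint items, then the free part of X is peelable.*

Suppose n vertices are served by at least c of these items. Then 10cn + c(Δ+1) ≥ 4.9cΔ, so n ≥ 0.38Δ. At least 0.37Δ of these vertices are free, and each has d_φ ≤ Δ−c < k. After they are deleted, every other vertex of X has lost at least c neighbours. This proves the claim.

Fix a colouring γ of G−X. We show that any two extensions α and β of γ are equivalent.

Replace α by a γ-equivalent colouring that uses as few colours on X as possible. We claim that α has 10c disjoint items. Otherwise fewer than 30c vertices of X have a colour repeated in X, and fewer than 10c are items by themselves. So one of the given pairs {u,u′} contains no vertex of either kind. Choose a neighbour w ∈ X of u such that

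- α(w) is not repeated in X;
- w has no neighbour of colour α(u) outside X;
- neither u nor u′ has a neighbour of colour α(w) outside X.

This is possible because at most 30c + Δ/2 + 0.02Δ vertices are excluded. Swap the chain {u,w}, and then give u′ the new colour of u. This reduces the number of colours on X, a contradiction.

Let φ_α consist of γ and the restriction of α to 10c disjoint items. Treat β in the same way to obtain φ_β. Choose 10c of the given pairs that are free in both. Colour these pairs monochromatically, with distinct colours, compatibly with each of φ_α and φ_β. A greedy choice works; call the result θ. By the claim, φ_α∪θ and φ_β∪θ have extensions α′ and β′. Applying the claim to φ_α, γ∪θ and φ_β shows that α, α′, β′ and β are equivalent.

Finally, let γ′ arise from γ by a change on colours a and b. Choose a colouring θ of 10c pairs as above, compatible with γ and avoiding a and b. Then γ∪θ and γ′∪θ are θ-equivalent. By the claim and Lemma 4, they have equivalent extensions to G. The lemma follows. ∎

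**Lemma 6.** Let c ≤ Δ^{0.005}, and let φ be a partial colouring of J. Let K, A, Y be disjoint vertex sets such that K is a clique complete to A, and A∪Y is free. Write H = K∪A, and let K′ be the free part of K. Suppose that:

- **(a)** |K| ≥ Δ+1−Δ^{0.3} and |K′| ≥ Δ^{0.9}, and each vertex of K has at most Δ^{0.005} neighbours outside H;
- **(b)** |Y| ≤ Δ^{0.11}, and each y ∈ Y has at least Δ^{0.9} neighbours and at least Δ^{0.15} non-neighbours in K′;
- **(c)** at least c+2|Y| vertices v ∈ K′ satisfy d_φ(v) − |N(v)∩Y| − max{0, |H|−k} < k.

Fix a colouring η of J[H]. Call an extension of φ to J *suitable* if its restriction to H is equivalent to η. Put X = K′∪A∪Y.

Then every extension of φ to J−X has a suitable extension. Two suitable colourings with φ-equivalent restrictions to J−X are φ-equivalent.

*Proof.* Put j = k−|K|. Then 0 ≤ j ≤ Δ^{0.3} and |A| ≤ Δ^{0.3}. The vertices of A have at most Δ^{0.6} neighbours outside K in total.

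Call a partial colouring ψ ⊇ φ *anchored* if it pins Y, pins at most 2|Y| vertices of K′, and uses every colour of Y on a pinned vertex of K. Let K″ be the part of K that ψ leaves free. We make two observations.

**(i)** *If ψ is anchored and pins A using at most j colours, then K″ is peelable.*

At least c of the vertices in (c) are still free. For each of them, the neighbours in Y contribute no new colour to d_ψ, and A contributes at most min{|A|, j}. So they have d_ψ < k. Once they are deleted, the other vertices of K″ have degree at most Δ−c.

**(ii)** *Let ψ be anchored, with free set exactly K″∪A. Fix a partition of A into at most j independent sets. Then all extensions of ψ that are constant on each part are ψ-equivalent.*

Identify each part to a vertex and peel K″ as in (i). The identified vertices then have degree at most |K|−|K″|+Δ^{0.6} < k. Apply Lemma 4 and (F2).

*A construction.* Fix an extension γ of φ to J−X. Suppose we are given a set Φ of at most Δ^{0.4} colours and a set S ⊆ K′ of size at most 2|Y|.

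For y ∈ Y, choose distinct non-neighbours u_y ∈ K′∖S. Then choose distinct colours b_y ∉ Φ such that γ uses b_y neither on N(y) nor on N(u_y)∖K. This is possible because γ colours at most Δ−Δ^{0.9} neighbours of y. Let θ give b_y to y, and also to u_y unless γ already uses b_y on K. Then γ∪θ is proper, and both γ∪θ and φ∪θ are anchored.

The colouring γ∪θ uses at most |K|−|K′|+|Y|+Δ^{0.6} colours on neighbours of A. Hence there is a set Π of j colours avoiding these colours and Φ.

*All suitable extensions of γ are γ-equivalent.* Let α and β be two of them.

**Step 1: arrange that α(Y) ⊆ α(K).** Suppose α(y) ∉ α(K). Call a colour *popular* if at least Δ^{0.9}/2 vertices of K have a neighbour of that colour outside H. By (a), fewer than Δ^{0.15} colours are popular. So y has a non-neighbour u ∈ K′ whose colour is not popular.

At least Δ^{0.9}−c colours are absent from N(y)∖K′, and all but at most j of them occur on K. We can therefore choose w ∈ K such that α(w) is absent from N(y)∖K′ and from N(u)∖H, and w has no neighbour of colour α(u) outside H.

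If w is adjacent to y, then w ∈ K′ and {u,w} is a chain; swap it. In either case we can now give y the original colour of w. This changes neither the set α(K) nor the other colours on Y. Repeat as necessary, and do the same for β.

**Step 2: make α and β agree on Y.** Let S_α = {v ∈ K′ : α(v) ∈ α(Y)}, and define S_β similarly. Construct θ and Π for S = S_α∪S_β and Φ = α(A∪Y)∪β(A∪Y).

The union of γ and the restriction of α to A∪Y∪S_α is anchored. It remains proper and anchored when the restriction of θ to K′ is added. By (i), α is γ-equivalent to an extension of this larger partial colouring. In that extension b_y occurs on a non-neighbour of y in K, and on no neighbour of y. Recolour each y with b_y.

Doing the same for β, we may assume that both α and β extend ψ = γ∪θ.

**Step 3: recolour A.** For each colouring ζ of A with colours from Π, choose an extension ζ⁺ of ψ∪ζ, using (i).

Suppose ζ′ arises from ζ by a Kempe change on colours a,b ∈ Π. If ζ uses both a and b, then ζ⁺ uses neither on K, so the chain is also a chain of ζ⁺. After swapping it, (i) shows that ζ⁺ and ζ′⁺ are ψ-equivalent. If ζ does not use both colours, then ζ is constant on the colour classes of ζ′, and (ii) gives the same conclusion.

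By (ii), α is ψ-equivalent to ζ⁺, where ζ is a renaming of the restriction of α to A. The same applies to β. Since α and β are suitable, (F3) now shows that they are ψ-equivalent.

*Existence and lifting.* Apply the construction with S = ∅ and Φ = {a,b}, for any two colours a and b. Let ζ be a renaming into Π of the restriction of η to A. By (i), γ∪θ∪ζ extends to J, and by (F3) its extensions are suitable.

Suppose γ′ arises from γ by swapping an {a,b}-chain containing no φ-pinned vertex. Then γ∪θ∪ζ and γ′∪θ∪ζ are (φ∪θ∪ζ)-equivalent. By (i) and Lemma 4, their extensions are φ-equivalent. Together with Steps 1–3, this proves the lemma. ∎

## 4. A minimal counterexample

We prove that colourings α and β of G are equivalent in each of two settings.

- **(I)** ω(G) ≤ Δ+1−Cc, where C is a large absolute constant and Δ exceeds an absolute constant.
- **(II)** c is fixed, Δ is large in terms of c, and α and β are equivalent on every closed neighbourhood.

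Put ℓ = 3 in (I) and ℓ = 2c+1 in (II). Define the constants

p = 10⁻⁴/ℓ,  m = ⌈80/p³⌉,

and the parameters

L = (log Δ)^{6ℓ+6},  r = ⌈10p⁻² max{c,L}⌉,  D = 10⁴r,  ρ = Δ^{−0.05/ℓ}.

In (I), take C sufficiently large in terms of p and m. Since c ≤ Δ/C in that setting, we have D ≤ Δ/1000 in both settings. Implicit constants below depend only on ℓ.

Both settings pass to induced subgraphs. Fix Δ and k, and take a counterexample (G,α,β) with as few vertices as possible. By Lemma 4, G has minimum degree at least k. Moreover, no set satisfies the hypotheses of Lemma 5.

### Clusters

Call a clique *big* if it has at least Δ+1−D vertices. In (I), if c ≥ L then D < Cc, so there is no big clique. Hence, in both settings:

> If a big clique exists, then c < L, and c, r and D are bounded by a fixed power of log Δ.

Let ν(v) be the number of ordered pairs of distinct non-adjacent neighbours of v. We claim that if ν(v) < 20rΔ, then v lies in a big clique. Delete from N[v] the vertices with more than Δ/200 non-neighbours in N[v]; there are fewer than 4000r of them. The remaining set induces minimum degree at least 0.99Δ, so it has fewer than 50c disjoint non-adjacent pairs. Deleting a maximal family of such pairs leaves a big clique containing v.

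Take a maximal family of disjoint big cliques. For each of them, start with both H and K equal to that clique. While some x ∉ H has fewer than Δ^{0.2} non-neighbours in K, add x to H and remove those non-neighbours from K, keeping them in H. Each vertex of the original clique has at most D neighbours outside it, so this stops within D steps.

Call the resulting sets H_i *clusters*. Let K_i ⊆ H_i be the corresponding cliques, and put A_i = H_i∖K_i. Then:

- K_i is complete to A_i, and |K_i| ≥ Δ+1−Δ^{0.3}. Hence |A_i| ≤ Δ^{0.3}, and each vertex of H_i has at most Δ^{0.3} neighbours outside K_i.
- Each vertex of K_i has at most D neighbours outside H_i. At most 2DΔ edges leave H_i.
- Each vertex outside H_i has at least Δ^{0.2} non-neighbours in K_i.

The clusters are disjoint, since no vertex has more than Δ/2 neighbours in each of two disjoint cliques.

Every big clique meets a clique of our family, and their union lies in a closed neighbourhood. Thus each of its vertices has at most D non-neighbours in the corresponding K_i, and so lies in H_i. Call a vertex *ordinary* if it lies in no cluster. We have shown that

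**(1)** ν(v) ≥ 20rΔ for every ordinary vertex v.

The colourings α and β are equivalent on every cluster. In (II) this follows from (F1), because H_i ⊆ N[v] for v ∈ K_i. In (I), H_i has fewer than 50c disjoint non-adjacent pairs by Lemma 5. Thus |H_i| ≤ ω(G)+100c ≤ k, and Lemma 4 applies.

### Ports

**Lemma 7.** For each cluster there exist a set K_i* ⊆ K_i of size at least Δ^{0.93}, a set Y_i of at most c ordinary vertices complete to K_i*, and sets P_v ⊆ N(v)∖(H_i∪Y_i) for v ∈ K_i*, with the following properties. The members of P_v are called the *ports* of v.

1. Each of these ports has at most Δ/4 neighbours in K_i, and lies in P_v for at most 2ρ|K_i*| vertices v ∈ K_i*.
2. In (I), |P_v| = mc.
3. In (II), |P_v| ≤ c, and at least one of the following holds: |Y_i| = c; |P_v| = c; N(v) ⊆ H_i∪Y_i∪P_v.

*Proof.* We drop the index i.

In (I), put Y = ∅. Let B be the set of vertices outside H with at least Δ^{0.9} neighbours in K. Then |B| ≤ Δ^{0.11}. Suppose that c+2|B| vertices of K each had at least c neighbours in B. Lemma 6, with φ empty and B in the role of Y, would then show by minimality that α and β are equivalent.

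So the set K* of vertices of K with fewer than c neighbours in B has size at least Δ/2. Each of its vertices has at least k−|H|−c ≥ (C−102)c ≥ mc neighbours outside H∪B. Choose P_v among these. Property 1 holds because ports lie outside B.

In (II), choose a largest set Y outside H such that |Y| ≤ c and the set K_Y of its common neighbours in K has size at least ρ^{|Y|}|K|. Then |K_Y| ≥ Δ^{0.95}, so the vertices of Y are ordinary.

If |Y| = c, let all P_v be empty. Otherwise, for v ∈ K_Y, let P_v consist of c neighbours outside H∪Y, or all such neighbours if there are fewer. By the choice of Y, each vertex lies in at most ρ|K_Y| of these sets.

At most 5D vertices outside H have more than Δ/4 neighbours in K. Obtain K* by discarding the vertices of K_Y that have such a port. This discards a proportion at most 5Dρ = o(1). ∎

Put W = ⋃_i (A_i∪Y_i). This set is disjoint from every K_i. Our random partial colourings will leave W free.

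## 5. Tokens and elimination orders

### Tokens

There are three *modes*: 0, α and β. We define *tokens*, each of which covers one or two vertices and has a weight π(t).

- For each vertex u there is a *hole* at u, of weight p. It assigns no colour and has no mode.
- For each u ∉ W and colour b there is a mode-0 token giving b to u, of weight p/k, provided each of α and β uses b at most 100 times on N(u). At most Δ/50 colours are excluded at u.
- For σ ∈ {α,β} and u ∉ W there is a mode-σ *keep* token giving σ(u) to u, of weight p.
- For σ ∈ {α,β} and each two-vertex Kempe chain {u,w} of σ disjoint from W, there is a mode-σ *swap* token of weight p/k. It gives σ(w) to u and σ(u) to w. We call w the *partner* of u in this swap.

In each mode, at most one token gives a specified colour to a specified vertex.

Two distinct tokens *conflict* if they cover a common vertex or give the same colour to adjacent vertices. The one exception is that a mode-α token never conflicts with a mode-β token.

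**(2)** The weights of the tokens conflicting with a given token sum to at most 300p.

Indeed, the tokens covering a given vertex contribute at most 6p. For each assignment of a colour b to a vertex u, the tokens of weight p/k giving b to a neighbour of u contribute at most 3Δp/k ≤ 4p. Further conflicts with keep tokens arise only for mode-0 tokens, and contribute at most 200p.

For a set T of tokens, its weight is π(T) = ∏_{t∈T} π(t).

### Links

Fix a mode σ. Let u,u′ ∉ W be distinct and non-adjacent. A *link* for the ordered pair (u,u′) is:

- if σ = 0, a pair of mode-0 tokens giving u and u′ the same colour;
- if σ ≠ 0, a mode-σ swap giving σ(u′) to u, together with the mode-σ keep token at u′.

The two tokens of a link do not conflict. Call (u,u′) *linked* if it has a link. The weights of its links then sum to between p²/(2k) and p²/k. In mode 0 every such pair is linked.

For σ ≠ 0, let f(u) be the number of colours that no mode-σ swap gives to u. For σ = 0, put f(u) = 0 outside W and f(u) = k on W. In mode 0 we regard every vertex set as *rainbow*; otherwise, rainbow means that σ is injective on the set. The definitions give:

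**(3)** If u ∉ W and R is a rainbow set of non-neighbours of u disjoint from W, then (u,u′) is linked for all but at most f(u) vertices u′ ∈ R.

For σ = 0, put R_v = N(v)∖W. Otherwise, let R_v consist of the vertices of N(v)∖W whose colour is not repeated in N(v)∖W.

Call x *mobile* if f(x) ≤ Δ/2 and ν(x) ≤ Δ²/log Δ. Mobile vertices lie outside W.

### Elimination

Start with U = V(G) and repeatedly apply any of the following rules.

- **Rule 1.** Delete an ordinary vertex with at least r neighbours outside U.
- **Rule 2.** Delete an ordinary vertex v with |N(v)∖(W∪R_v)| ≥ 3r.
- **Rule 3.** Delete an ordinary vertex v such that R_v contains at least rΔ linked ordered pairs.
- **Rule 4.** Suppose H_i ⊆ U and, for at least half of the vertices v ∈ K_i*, all vertices of P_v∩U are mobile. Replace U by U∖(H_i∪Y_i).

Neighbourhoods, links and mobility always refer to G. No randomness is involved yet.

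**Lemma 8.** In each mode, the process ends with U = ∅.

*Proof.* Suppose U ≠ ∅ and no rule applies. Each cluster is contained in U or disjoint from it. Let n₁ be the number of clusters in U. Let U₀ be the set of ordinary vertices in U, and put n₀ = |U₀|. Note that |U₀∩W| ≤ cn₁.

*Counting at ordinary vertices.* For v ∈ U₀, let e(v) be the number of its neighbours not in U₀∖W. Since Rule 1 does not apply,

S_e := ∑_{v∈U₀} e(v) ≤ rn₀ + 3DΔn₁.

We claim that

S_f := ∑_{u∈U₀∖W} f(u) ≤ 6rn₀ + 3S_e.

This is trivial in mode 0. In the other modes, f(u) is at most the number of edges at u that are not swaps, because u has degree at least k. If an edge uw inside U₀∖W is not a swap, then σ(w) is repeated in N(u), or σ(u) is repeated in N(w). Since Rule 2 does not apply, each v ∈ U₀ has at most 3r+e(v) neighbours outside W whose colour is repeated in N(v). Hence S_f ≤ S_e + 2(3rn₀+S_e), as claimed.

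For v ∈ U₀, all but at most 3r+e(v) neighbours of v lie in R_v∩U₀. By (3) and the failure of Rule 3,

ν(v) ≤ 2Δ(3r+e(v)) + rΔ + ∑_{u∈R_v∩U₀} f(u).

Summing and using (1), we obtain

20rΔn₀ ≤ ∑_{v∈U₀} ν(v) ≤ Δ(7rn₀+2S_e+S_f) ≤ Δ(18rn₀+15DΔn₁).

Thus 2rn₀ ≤ 15DΔn₁. In particular n₁ > 0, so D is bounded by a power of log Δ. It also follows that S_f = O(DΔn₁) and ∑_{v∈U₀} ν(v) = O(DΔ²n₁). Therefore

**(4)** U₀ contains O(n₁D log Δ) vertices that are not mobile.

*Counting in clusters.* Call a vertex of H_i *typical* if it lies in K_i and has f ≤ Δ^{0.5}. Typical vertices are mobile.

For σ ≠ 0, an edge of K_i is a swap unless one end has a neighbour outside H_i with the colour of the other end. So at most D|K_i| edges of K_i are not swaps. For u ∈ K_i, the value f(u) is at most Δ^{0.3} plus the number of these edges at u. Hence each cluster has at most Δ^{0.51} atypical vertices. This also holds in mode 0.

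For each cluster in U, give each v ∈ K_i* mass 1/|K_i*| ≤ Δ^{−0.93}. Call v *blocked* if it has a port in U that is not mobile. Since Rule 4 does not apply, the blocked vertices have total mass greater than n₁/2.

The vertices that are atypical, or have an atypical port in a cluster in U, have total mass at most

n₁Δ^{0.51}(1+Δ^{0.3})Δ^{−0.93} = o(n₁).

Every other blocked vertex is typical and has a port z ∈ U₀ that is not mobile. Fix such a z, and let Z be the set of typical vertices in R_z. All but at most 3r typical neighbours of z lie in Z.

All but at most Δ^{0.6} vertices of Z lie in a single K_i. Otherwise |Z| > Δ^{0.6}, and by (3) each u ∈ Z is linked to at least Δ^{0.6}−D−Δ^{0.5} vertices of Z. Rule 3 would then apply to z.

By Lemma 7(1), the typical vertices having z as a port therefore have mass at most

2ρ + (Δ^{0.6}+3r)Δ^{−0.93} ≤ 3ρ.

By (4), the sum over all such z is O(n₁Dρ log Δ) = o(n₁). This is a contradiction. ∎

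Fix one complete elimination sequence for each mode.

## 6. The random choice

Select each token t independently with probability π(t). A selected token is *clean* if no token conflicting with it is selected. Let φ_σ be the union of the assignments of the clean mode-σ tokens. Let O be the set of vertices with a clean hole.

Then φ₀∪φ_α and φ₀∪φ_β are proper partial colourings, and both leave W∪O free.

**Lemma 9.** With positive probability, the following statements hold for every mode σ and every step of its elimination sequence. Here U is the set just before the step.

- **(a)** If Rule 1 deletes v, then v has at least c neighbours in O∖U.
- **(b)** If Rule 2 or 3 deletes v, then N(v) contains c disjoint pairs, each pinned with a common colour by φ_σ.
- **(c)** If Rule 4 deletes H_i, then |K_i*∩O| ≥ Δ^{0.9}, and each y ∈ Y_i has at least Δ^{0.15} non-neighbours in K_i∩O.
- **(d)** If Rule 4 deletes H_i, then at least 3c vertices v ∈ K_i*∩O have at least min{c,|P_v|} resolved ports. A port is *resolved* if it lies in O∖U, or if φ_σ gives it a colour that φ_σ also uses on K_i.

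### A concentration estimate

We use the Kim–Vu inequality [10]; see also [1, §7.8]. Let Z = ∑_T a_T ∏_{t∈T} ξ_t be a polynomial of degree at most d, with a_T ≥ 0, in n independent indicators ξ_t with means π(t). Put

E′ = max_{S≠∅} ∑_{T⊇S} a_T π(T∖S),  E = max{𝔼Z, E′}.

Then, for λ > 1,

Pr( |Z−𝔼Z| > 8^d √(d!) λ^d √(EE′) ) = O(e^{−λ} n^{d−1}).

Let Γ be a graph on the tokens that contains the conflict graph, and in which the weights of the neighbours of each token sum to at most 400p. Unless stated otherwise, Γ is the conflict graph. A set T of tokens *succeeds* if all its tokens are selected and no Γ-neighbour of T outside T is selected.

**Lemma 10.** Let 𝒯 be a family, with repetitions allowed, of nonempty sets of at most ℓ tokens. Suppose that these tokens and their Γ-neighbours lie within distance 5 of some vertex. Put μ = ∑_{T∈𝒯} π(T). Suppose that M ≥ 1, that μ ≥ ML, and that

∑_{T∈𝒯, T⊇S} π(T∖S) ≤ M for every nonempty S.

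Then at least μ/2 members of 𝒯 succeed, with probability at least 1−Δ⁻²⁰.

*Proof.* Let Z₁ count the members of 𝒯 whose tokens are all selected. Let Z₂ count the pairs (T,t) in which t ∉ T is a Γ-neighbour of T and all of T∪{t} is selected. At least Z₁−Z₂ members succeed. We have 𝔼Z₁ = μ and 𝔼Z₂ ≤ 400pℓμ = 0.04μ.

For Z₁ we have E′ ≤ M. For Z₂, fix a nonempty S. Pairs (T,t) with t ∉ S contribute at most 400pℓM. Pairs with t ∈ S contribute at most (ℓ+1)M if |S| ≥ 2. If S = {t}, they contribute at most the sum of π(t′)M over the neighbours t′ of t, which is at most M. Thus E′ ≤ (ℓ+2)M.

Apply the inequality with d = ℓ+1 and λ = (log Δ)². There are Δ^{O(1)} variables, and both deviation bounds are O(√(μM)(log Δ)^{2ℓ+2}) = o(μ). ∎

### Proof of Lemma 9

We first obtain each requirement from Lemma 10.

For (a) and (c), take singleton sets of holes, with M = 1. The relevant vertex sets have sizes at least r, Δ^{0.93} and Δ^{0.2}, which suffices.

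If Rule 2 deletes v, then σ ≠ 0, and N(v)∖W contains r disjoint σ-monochromatic pairs. Take the corresponding pairs of keep tokens. Here M = 1 and μ = p²r, which gives (b).

If Rule 3 deletes v, take the set of all links for pairs in R_v. Add these links as edges to Γ. Since R_v is rainbow, this adds neighbours of total weight at most 2p to each token. We can take M = 1, and

μ ≥ (rΔ/2)·p²/(2k) ≥ 2 max{c,L}.

Successful links consist of clean tokens and, by the choice of Γ, share no token. They therefore give disjoint monochromatic pairs, proving (b).

It remains to treat (d). Write K = K_i. By Lemma 7(1), we can greedily choose a set Q ⊆ K_i* of q = ⌈L²⌉ vertices with pairwise disjoint port sets, such that all their ports in U are mobile.

The *bundles* of v ∈ Q are the singleton subsets of P_v in (I), and the single set P_v in (II). Each v has h bundles, where h = mc in (I) and h = 1 in (II). Each bundle has size at most (ℓ−1)/2.

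A *pattern* for a vertex v and one of its bundles B is a conflict-free set of tokens consisting of

- the hole at v;
- the hole at each x ∈ B∖U;
- for each x ∈ B∩U, a link for some pair (x,u) with u ∈ K.

We require these links to be disjoint. Let 𝒯 be the family of all patterns.

*The weight of the patterns.* Each x ∈ B∩U is mobile and has at most Δ/4 neighbours in K. By (3), it is linked to at least Δ/5 vertices of K. So its links have total weight at least p²/10, and they all have equal weight.

Choose one link for each such x, uniformly and independently. Any specified colour, or vertex of K, is used as the common colour or as u with probability O(1/Δ). Hence, with probability 1−o(1), the links have distinct vertices u and distinct common colours, and, when σ ≠ 0, none of these colours lies in σ(B).

In this event the tokens cover disjoint sets of vertices. Indeed, u ≠ v because v is adjacent to x. Also, the partner of x has colour σ(u) and differs from u, so it lies outside K∪B.

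Only one kind of conflict remains possible: σ ≠ 0, two ports x and x′ have the same colour, and their partners w and w′ are adjacent. In that case w ∈ N(x) and w′ ∉ N[x], since x′ is the only neighbour of w′ with colour σ(x′). Writing d for the degree of x, the number of edges from N(x) to V(G)∖N[x] is at most

d(Δ−d) + ν(x) ≤ cΔ + Δ²/log Δ = o(Δ²).

Each pair of partners is chosen with probability O(Δ⁻²), so such a conflict has probability o(1).

The patterns for each pair (v,B) thus have total weight at least

κ := (p/2)(p²/10)^{(ℓ−1)/2}.

Consequently μ ≥ κqh.

*The value of M.* Fix a nonempty token set S and a pair (v,B). A pattern is a union of at most ℓ blocks, each a hole or a link for a specified port. There are O(1) ways to distribute S among the blocks. For each block, the weights of the possible completions sum to at most 1. So (v,B) contributes O(1) to ∑_{T⊇S} π(T∖S).

If S contains a hole, or a token covering a vertex outside K, then at most two vertices v ∈ Q contribute, because their port sets are disjoint.

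Otherwise S consists of tokens that colour vertices of K. Given the port x, such a token determines the other token of its link. That token has weight p/k and is not in S. The total contribution is then O(qh/k).

Thus we can take M = O(h), and μ ≥ ML.

*Conclusion of (d).* At most one pattern succeeds for each pair (v,B), since φ_σ gives a port at most one colour and uses that colour at most once on K. So Lemma 10 gives at least κqh/2 pairs (v,B) for which v ∈ O and all of B is resolved.

In (II), this gives κq/2 ≥ 3c vertices as required. In (I), κ = p³/20, so we obtain at least 2cq resolved ports belonging to vertices of Q∩O. Vertices with fewer than c resolved ports account for at most cq of them. Hence at least q/m ≥ 3c vertices of Q∩O have at least c resolved ports.

*Combining the requirements.* Assign each application of Lemma 10 to the deleted vertex v, or to a fixed vertex of K_i. Each vertex is assigned at most 3(c+2) ≤ Δ applications. Each application depends only on tokens within distance 5 of its vertex. Each failure event therefore has probability at most Δ⁻²⁰ and is mutually independent of all but at most Δ¹² others. The Lovász Local Lemma [1] completes the proof. ∎

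## 7. Proofs of Theorems 1 and 2

Fix an outcome as in Lemma 9. Call a colouring of G *admissible* if it is equivalent to α on every cluster. Both α and β are admissible, and admissibility is preserved by Kempe changes.

**Lemma 11.** Let σ be a mode, and let φ ⊇ φ_σ be a partial colouring that leaves W∪O free. Then φ has an admissible extension, and all its admissible extensions are equivalent.

*Proof.* For each set U in the elimination sequence of σ, let J_U be the subgraph induced by U and the pinned vertices. We prove by backward induction that φ extends to a colouring of J_U that is equivalent to α on each cluster in U, and that all such extensions are φ-equivalent. This is trivial for U = ∅.

Suppose Rule 1, 2 or 3 deletes v from U. If v is pinned, the graph does not change. Otherwise Lemma 9(a,b) gives d_φ(v) ≤ Δ−c < k in J_U, and Lemma 4 applies.

Suppose Rule 4 deletes H_i. We apply Lemma 6 to J_U, with K = K_i, A = A_i, Y = Y_i∩U, and η the restriction of α to H_i. Its conditions (a) and (b) follow from Section 4 and Lemma 9(c).

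For its condition (c), let v be one of the 3c ≥ c+2|Y| vertices given by Lemma 9(d). Each vertex of Y_i lies in Y or is absent from J_U. Each resolved port is absent from J_U or repeats the colour of a pinned vertex of K_i. Hence, in J_U,

d_φ(v) − |N(v)∩Y| ≤ deg_G(v) − |Y_i| − min{c,|P_v|}.

If |Y_i| = c or |P_v| ≥ c, the right side is at most Δ−c < k. Otherwise, by Lemma 7, it is at most |H_i|−1. In both cases condition (c) holds, and Lemma 6 completes the induction step. ∎

Starting from α, perform the clean mode-α swaps one at a time. Each is still a Kempe chain when its turn comes, because these tokens do not conflict. No vertex with a clean mode-α keep token changes colour. We obtain an admissible extension α′ of φ_α that is equivalent to α. Obtain β′ from β in the same way.

By Lemma 11, φ₀∪φ_α and φ₀∪φ_β have admissible extensions α″ and β″. Applying Lemma 11 to φ_α, φ₀ and φ_β shows that consecutive terms of

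α, α′, α″, β″, β′, β

are equivalent. This contradicts the choice of the counterexample, and proves the assertion in both settings.

**Proof of Theorem 2.** Necessity is (F1). Sufficiency follows from Lemma 4 when k > Δ. For the finitely many remaining values of Δ+1−k, it is the assertion in setting (II). ∎

**Proof of Theorem 1.** Suppose the assertion in setting (I) holds for Δ ≥ Δ₁, and put ε = 1/max{C,Δ₁}. With c = Δ+1−k, the hypothesis says that c ≤ ε(Δ+1−ω). If c ≤ 0, apply Lemma 4. Otherwise

Δ ≥ Δ+1−ω ≥ c/ε ≥ max{Cc, Δ₁},

so setting (I) applies. ∎

## 8. Proof of Corollary 3

**Lemma 12.** Suppose a graph J on k+d vertices has inequivalent k-colourings. Then d ≥ 3 and ω(J) ≥ k−d+1. If d = 3, then J is the join of K_{k−3} and the triangular prism.

*Proof.* By Lemma 4, d ≥ 1. We use induction on d.

Suppose some pair of vertices is monochromatic in two inequivalent colourings. Identify that pair to obtain J′. By (F2) and induction, d−1 ≥ 3 and ω(J) ≥ ω(J′)−1 ≥ k−d+1, as required. So assume there is no such pair.

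Take inequivalent colourings α and β. By recolouring single vertices, we may assume that each uses all k colours.

If u is alone in its α-class, then any non-neighbour of u can be recoloured α(u). By our assumption, u is therefore alone in its β-class too. It follows that u has no non-neighbour, since such a vertex could be given the colour of u in both colourings. The same argument applies with α and β interchanged.

Thus J is the join of K_{k−j} and a graph R on j+d vertices, and each of α and β partitions R into j classes of size at least two. Hence 1 ≤ j ≤ d, and ω(J) ≥ k−j+1 ≥ k−d+1.

An α-class and a β-class share at most one vertex. So every class in R has size at most j, and j ≥ 2.

If j = 2, write the α-classes as {a,b}, {a′,b′} and the β-classes as {a,a′}, {b,b′}. The α-chain of R containing a is a subset of {a,b′}. Swapping it makes {a,a′} monochromatic, a contradiction. Hence d ≥ j ≥ 3.

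If d = 3, the classes form two disjoint perfect matchings on six vertices. So R is a spanning subgraph of the complement of a 6-cycle, which is the prism. Every proper subgraph of the prism is 2-degenerate. By Lemma 4 and (F3), R is the prism itself. ∎

Suppose G is not k-recolourable and Theorem 2 applies. Then some closed neighbourhood, of order k+d ≤ Δ+1, is not k-recolourable. Lemma 12 gives k ≤ Δ−2 and ω(G) ≥ k−d+1 ≥ 2k−Δ. This proves parts 1 and 3. When k = Δ−2, Lemma 12 also gives the induced join in part 2.

Conversely, let k = Δ−2, and suppose that G is k-colourable and contains an induced join H of K_{k−3} and the prism. The clique vertices have no neighbours outside H, and the prism vertices have at most twelve in total.

Colour G−H, and choose three colours absent from these neighbours. Every colouring of the prism with these three colours now extends to G, by using the remaining colours on the clique. The prism has two inequivalent 3-colourings [9]. By (F3) and (F1), their extensions to G are inequivalent. ∎
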